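\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult}

\begin{document}

\title{Non-extendable MMPs from one derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short explicit proof of Brivio's result that, over a DVR of
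characteristic two, Mori fiber spaces, canonical models, divisorial
contractions and flips need not commute with passage to the closed fiber.
All the examples are quotients of projective bundles by a derivation of the
same form.
\end{abstract}

\maketitle

\section{Introduction}

Put $k=\bF_2(\alpha_1,\alpha_2,\alpha_3)$ and $S=\Spec k[[s]]$. The subscripts
$s$ and $\eta$ indicate the closed and the generic fiber of an object over $S$.

Koll\'ar \cite{Kol23} found, in every positive characteristic, families of
3-fold pairs whose relative canonical model has a non-normal closed fiber.
Working over the field $k$ above, Brivio \cite{Bri25} showed that each kind of
step of the MMP can go wrong in a similar way. His proof starts from Maddock's
regular del Pezzo surface with $h^1(\cO)=1$ \cite{Mad16}. The smoothness of its
Picard scheme and the torsion bound of \cite{BT22} provide a family of
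2-torsion line bundles. He takes a double cover and then a $\bP^1$-bundle, and
counts sections using the K\"unneth formula and Fujita vanishing.

We prove the five theorems of \cite[Section 1]{Bri25} by a direct computation
which needs none of these results. The first concerns contractions of fiber
type.

\begin{theorem}[Non-extendable Mori fiber space]\label{t:mfs}
There are a projective family $W\to S$ of regular Fano 3-folds and a
$K_W$-Mori fiber space $p\colon W\to\bP^1_S$ such that $p_s$ is a
$K_{W_s}$-Mori fiber space $W_s\to\bP^1_k$ followed by the $k$-linear Frobenius.
\end{theorem}

In the next three statements $\nu$ is the normalization of the closed fiber of
the target. We call it \emph{small} if it is an isomorphism in codimension one.
If $\nu$ is small and non-trivial, then that fiber is not $S_2$, and $\nu$ is
also its demi-normalization. Condition HNCC is recalled in
Definition~\ref{d:hncc}.

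\begin{theorem}[Non-extendable canonical model]\label{t:cm}
There is a projective family $(X,D)\to S$ of terminal 4-fold pairs, with
regular fibers and $K_X+D$ big and semiample, whose canonical model
$\pi\colon X\to Y$ satisfies $\pi_s=\nu\circ\pi_s^\nu$. Here $\pi_s^\nu$ is the
canonical model of $(X_s,D_s)$, and $\nu$ is a non-trivial small universal
homeomorphism. For all sufficiently divisible $m\geq1$,
\[
h^0\bigl(X_s,m(K_{X_s}+D_s)\bigr)>h^0\bigl(X_\eta,m(K_{X_\eta}+D_\eta)\bigr).
\]
\end{theorem}

\begin{theorem}[Non-extendable divisorial contraction]\label{t:dc}
There is a projective family $(X,G)\to S$ of terminal 4-fold pairs of log
general type, with regular fibers and satisfying HNCC, which has a
$(K_X+G)$-negative divisorial contraction $\pi\colon X\to Y$ with
$K_Y+\pi_*G$ ample and $\pi_s=\nu\circ\pi_s^\nu$. Here $\pi_s^\nu$ is a
$(K_{X_s}+G_s)$-negative divisorial contraction, and $\nu$ is a non-trivial
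small universal homeomorphism.
\end{theorem}

\begin{theorem}[Non-extendable flip]\label{t:flip}
There is a projective family $(Y_1,B_1)\to S$ of terminal 4-fold pairs of log
general type, satisfying HNCC, which has a flip
$\phi\colon(Y_1,B_1)\dashrightarrow(Y_2,B_2)$ with $K_{Y_2}+B_2$ ample and
$\phi_s=\nu\circ\phi_s^\nu$. Here $\phi_s^\nu$ is a
$(K_{Y_{1,s}}+B_{1,s})$-flip, and $\nu$ is a non-trivial small universal
homeomorphism. The same holds with $k$ replaced by any infinite field of
characteristic two.
\end{theorem}

This is slightly stronger than \cite[Theorem 1.4]{Bri25}, where the pairs are
klt and the construction needs an imperfect field. The last example has no
boundary. As in \cite{Bri25}, it is only quasi-projective.

\begin{theorem}\label{t:aip}
There are a smooth family of 7-folds $\cV\to\Spec\bF_2[[s]]$ with
$K_{\cV}\sim_\bQ0$ and a birational contraction $\cV\to\cY$ over $\bF_2[[s]]$
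such that $\cY_s$ is not $S_2$. For all sufficiently divisible $m\geq1$, the map
$H^0(\cV,mK_\cV)\to H^0(\cV_s,mK_{\cV_s})$ is not surjective.
\end{theorem}

Each example is a quotient by a derivation
\[
\partial=\theta+s\,h\frac{\partial}{\partial t},\qquad
\theta=\sum_i x_i^2\frac{\partial}{\partial x_i}.
\]
If a $\theta$-invariant function $f_0$ on the closed fiber extends to a
$\partial$-invariant one, then $h\,\partial f_0/\partial t$ lies in the image
of $\theta$. That image vanishes to order two along $x=0$, so it is easy to
write down functions which do not extend.

Several ingredients are borrowed. The derivation $\theta$ and its use on a
diagonal quadric are due to Maddock \cite{Mad16}. Lemma~\ref{l:maddock} is a
variant of his construction; he announced a surface over a field of
transcendence degree two in \cite[Section 9]{Mad14}. Posva \cite{Pos25} obtained
non-$S_2$ fibers from one-parameter families of derivations built from
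$\theta$, and the local models in Proposition~\ref{p:main} are of his type.
Degenerating a $\bP^1$-bundle that splits on an inseparable cover, and passing
to cones, are ideas from \cite{Bri20,Kol23}; the latter credits the cone trick
to M\textsuperscript{c}Kernan. Our contribution is the choice of projective
bundles for which the quotients are directly the required steps of the MMP.

\begin{remark}
We read HNCC literally, taking all divisors over the total space into account.
On this reading the boundary in Theorem~\ref{t:dc} cannot contain the
contracted divisor, as the boundary in \cite{Bri25} does: blowing up the
intersection of that divisor with $X_s$ would give a negative discrepancy. This
is one reason why our birational examples are not built from $W$.
\end{remark}

\section{Preliminaries}

\subsection{Conventions and notation}
Canonical divisors and positivity are relative to the base. A
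\emph{contraction} is a proper morphism $f$ with $f_*\cO=\cO$. A pair
$(X,\Delta)$ over $S$ is a \emph{projective family} if $X\to S$ is flat and
projective with normal, geometrically integral fibers, and every component of
$\Delta$ dominates $S$. We call the family \emph{terminal} if the total pair
and both fibers are terminal. A \emph{non-canonical center} is the center of a
divisor of negative discrepancy, and $\bB_-$ is the diminished base locus.

\begin{definition}[\cite{Bri25}]\label{d:hncc}
A projective family $(X,\Delta)\to S$ satisfies \emph{HNCC} if every
non-canonical center of $(X,\Delta+X_s)$ contained in $\bB_-(K_X+\Delta)$
dominates $S$.
\end{definition}

For an snc pair $(X,\sum b_iD_i)$ with all $b_i\leq1$, a divisor whose center
$N$ has codimension $c$ has discrepancy at least
\begin{equation}\label{e:snc}
c-1-\sum_{D_i\supset N}b_i.
\end{equation}
To see this, complete the equations of these $D_i$ to a regular system of
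parameters at $N$, and use that reduced snc pairs are log canonical
\cite[Corollary 2.11]{Kol13}.

The following standard lemma replaces Bertini's theorem.

\begin{lemma}\label{l:boundary}
Let $X\to S$ be a projective family with $X_s$ regular.
\begin{enumerate}
\item If $\Delta\geq0$ does not contain $X_s$ and $\mult_x\Delta_s<1$ for all
closed $x\in X_s$, then $(X,\Delta)\to S$ is terminal.
\item Given a semiample $\bQ$-divisor $A$ and a point of $X_s$, there is an
effective $\Delta\sim_\bQ A$ avoiding that point, with $\mult_x\Delta_s<1/2$
for all closed $x\in X_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The scheme $X$ is regular, and by semicontinuity $\Delta$ and $\Delta_s$
have multiplicity $<1$ at every point. Localize at a point of codimension
$\geq2$ and blow it up. The result is regular, the new divisor has positive
discrepancy, and the strict transform of the boundary still has multiplicity
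$<1$. By Zariski's lemma \cite[Lemma 2.22]{Kol13}, every exceptional divisor
appears after blowing up its center finitely many times.

(2) Let $mA$ be globally generated and let $d=\dim X_s$. As $k$ is infinite, we
can choose $\Gamma_1,\dots,\Gamma_N\in|mA|$ in turn, each avoiding the given
point and the generic points of all intersections in $X_s$ of earlier ones. At
most $d$ of them pass through any $x\in X_s$. Over $\bar k$ one sees that
$\mult_x\Gamma_{j,s}$ is at most the degree $e$ of $\Gamma_{j,s}$ in a fixed
projective embedding. Take $\Delta=\frac1{mN}\sum\Gamma_j$ with $N>2de$.
\end{proof}

\subsection{Quotients by a derivation}\label{ss:quot}
Let $\partial$ be a homogeneous derivation of a graded domain of characteristic
two, linear over the base ring. Let $T$ be an integral scheme of finite type
over the base whose rational functions are fractions of degree zero. The
quotient $T/\partial$ is the space $T$ with the sheaf of functions killed by
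$\partial$.

This sheaf contains all squares. So $T\to T/\partial$ is a finite universal
homeomorphism, and pullback identifies $\bQ$-line bundles, preserving
ampleness, semiampleness and bigness. We use the same letter for corresponding
classes. If $T$ is normal or projective, so is $T/\partial$. Taking kernels
commutes with pushforward, so a contraction $T\to T'$ induces a contraction
$T/\partial\to T'/\partial$.

Suppose that $\partial^2=0$ and $\partial x=x^2$ for a homogeneous element $x$.
Let $\Spec B$ be the degree zero chart obtained by inverting $x$ and possibly
other homogeneous elements. Then $\delta=x^{-1}\partial$ is a derivation of $B$,
and $\delta^2=\delta$ because $\partial(x^{-1})=1$. Its eigenspaces give a
$\bZ/2$-grading
\[
B=B^{\rm ev}\oplus B^{\rm odd},\qquad
B^{\rm ev}=\ker\delta,\quad B^{\rm odd}=\ker(\delta-1).
\]
This has two consequences.
\begin{itemize}
\item[(Q1)] On such a chart, the quotient commutes with base change and with
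dividing by an even element.
\item[(Q2)] Where an odd element $y$ is invertible, $B$ is free over
$B^{\rm ev}$ with basis $1,y$. By flatness, regularity and smoothness descend
to the quotient there.
\end{itemize}

The basic case is $\theta=\sum x_i^2\,\partial/\partial x_i$ on $\bP^r$. Its
square is a derivation killing every $x_i$, so $\theta^2=0$. On the chart
$x_i\neq0$ put
\[
u_j=x_j/x_i,\qquad v_j=\delta u_j=u_j^2+u_j,\qquad z_j=u_j^2\qquad(j\neq i).
\]
The $v_j$ are odd, and their common zeros are the points with coordinates in
$\bF_2$. The $z_j$ are even, and
\begin{equation}\label{e:etale}
k[u]=k[v][z]/(z_j^2+z_j+v_j^2)_j .
\end{equation}
These equations are \'etale and have even coefficients. Hence $k[u]^{\rm ev}$
is \'etale over $k[v]^{\rm ev}$, and this remains true after adjoining further
even or odd variables.

\subsection{Maddock's quotient}
For $n=2,3$ set
\[
q=x_0^2+\sum_{i=1}^n\alpha_ix_i^2+\alpha_1^2x_{n+1}^2,\qquad
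\ell=x_0+\sum_{i=1}^n\alpha_ix_i+\alpha_1^2x_{n+1},
\]
and let $Z_n\subset\bP^{n+1}_k$ be the integral quadric $q=0$. We have
$\theta q=0$ and $\theta\ell=q$. So $\theta$ acts on $k[x]/(q)$ and kills $\ell$
there. The coefficients of $q$ are linearly independent over $\bF_2$. Hence
some $v_j$ is invertible near each point of $Z_n$, and (Q2) applies everywhere.

\begin{lemma}\label{l:maddock}
The quotient $M_n=Z_n/\theta$ is regular and geometrically integral.
\end{lemma}

\begin{proof}
Since $\partial q/\partial\alpha_i=x_i^2$ for $1\leq i\leq n$, the quadric is
regular away from the point $P=(\alpha_1:0:\dots:0:1)$. By (Q2), so is $M_n$.

In the chart $x_{n+1}\neq0$ we have $v_0(P)\neq0$ and $v_i(P)=0$ for $i\geq1$.
By \eqref{e:etale}, $\bP^{n+1}/\theta$ is smooth near $P$, with \'etale
coordinates $v_0^2,v_1/v_0,\dots,v_n/v_0$, and on it
\[
dz_i=d(v_i^2)=(v_i/v_0)^2\,d(v_0^2).
\]
By (Q1), $M_n$ is the hypersurface $z_0+\sum\alpha_iz_i+\alpha_1^2=0$. The
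differential of this equation at $P$ is $d(v_0^2)\neq0$, so $M_n$ is smooth at
$P$. Thus $M_n$ is regular and geometrically reduced. It is geometrically
irreducible because $Z_n$ is a double hyperplane over $\bar k$.
\end{proof}

\section{Construction}

\subsection{Three families}
Let $Z$ be one of the varieties in the table, with homogeneous coordinate ring
$R$. The last column is justified in Lemma~\ref{l:family}.
\[
\begin{array}{c|c|c|c|c|c}
 & Z & \text{fiber coordinates} & L & h & K_{T/\partial}\\ \hline
\text{(a)} & Z_2 & t,w & E & \ell w & -H-2E\\
\text{(b)} & Z_3 & t,w & H+E & w & E-3L\\
\text{(c)} & \bP^2 & t,t',w & H+E & w & -3L
\end{array}
\]
Adjoin the fiber coordinates to $R\otimes_kk[[s]]$, and grade the result by
$\bZ H\oplus\bZ E$:
\[
\deg x_i=H,\qquad\deg t=\deg t'=E,\qquad\deg w=L.
\]
Let $T\to Z_S$ be the split projective bundle with these homogeneous
coordinates. We regard $H,E,L$ as divisor classes on $T$. The derivation
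\[
\partial=\theta+s\,h\frac{\partial}{\partial t}
\]
is homogeneous of degree $H$. Since $\partial h=0$, its square kills all the
variables, so $\partial^2=0$. Thus $T$ is covered by charts as in
Section~\ref{ss:quot}.

\begin{lemma}\label{l:family}
Let $Q=T/\partial$.
\begin{enumerate}
\item $Q\to S$ is a projective family with $Q_s=T_s/\theta$. In cases
\textup{(a)} and \textup{(b)} its fibers are regular.
\item $\rho(Q/S)=\rho(Q_s)=2$.
\item $K_Q\sim_\bQ K_T+H$, which is the class in the table. The same holds on
the fibers.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (Q1), the fibers and geometric fibers of $Q$ are the quotients of those
of $T$. This settles (c), where $T$ is smooth over $S$. In (a) and (b), locally
the same elements $1,v_j$ form a basis of $\cO_Z$ over $\cO_{M_n}$ and of
$\cO_T$ over $\cO_Q$. So $Q\to(M_n)_S$ becomes the $\bP^1$-bundle $T\to Z_S$
after a faithfully flat base change. It is therefore smooth with geometrically
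connected fibers, and Lemma~\ref{l:maddock} applies.

(2) Adjoin the $\sqrt{\alpha_i}$ in cases (a) and (b). Then $T_{\rm red}$ is a
projective bundle over a projective space. It maps finitely onto $Q$, and its
Picard group has basis $H,E$. The same is true on the closed fiber.

(3) We may work where some $y=v_j$ is invertible. This removes nothing in (a)
and (b), and a set of codimension two in each fiber in (c). There
$\omega_{T/Q}=\mathcal{H}om_{\cO_Q}(\cO_T,\cO_Q)$ is generated by
$\lambda_y(b)=\partial b/\partial y$, the coefficient of $y$ in $b$. For another
choice $y'$ we have $\lambda_{y'}=(\partial y/\partial y')\lambda_y$, where the
factor lies in $\cO_Q$ because $\partial^2=0$. As $\partial y=x_iy$ generates
$\cO_T(H)$, the sections $\lambda_y\otimes\partial y$ glue to a trivialization
of $\omega_{T/Q}(H)$. Hence $K_Q\sim_\bQ K_T+H$. Finally, $K_T$ is $K_Z$ minus
the degrees of the fiber coordinates, and $K_Z=-2H,-3H,-3H$ in the three cases.
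\end{proof}

By (2), a contraction of $Q$ over $S$, or of $Q_s$, which contracts some but not
all curves has relative Picard rank one.

\subsection{Cones and a function that does not extend}\label{ss:cones}
In case (b), the sections $x_it,w$ of $L$ map $T$ onto the projective cone
$\overline T$ over $Z_S$. This morphism contracts the divisor $\Sigma=(t=0)$ to
the vertex section, and is an isomorphism elsewhere.

In case (c), the sections $x_it,x_it',w$ map $T$ onto the projective cone
$\overline T$ over the Segre variety $(\bP^2\times\bP^1)_S$. This is a small
resolution, with exceptional locus $\Sigma=(t=t'=0)\cong\bP^2_S$. The other
small resolution $T^+$ is the $\bP^3$-bundle over the $(t:t')$-line with fiber
coordinates $x_0,x_1,x_2,w$. It has Picard rank two, and its exceptional locus
is $(x=0)\cong\bP^1_S$.

Both cones come from normal $k$-varieties; in (b) the cone is a hypersurface
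which is regular in codimension one. So these morphisms, and their closed
fibers, are contractions. The embeddings $T\subset\overline T\times Z$ and
$T^+\subset\overline T\times\bP^1$ show that, for $a,b>0$,
\begin{equation}\label{e:ample}
aL+bH\text{ is ample on }T,\qquad aL+bE\text{ is ample on }T^+.
\end{equation}
The class $L$ is pulled back from an ample class on $\overline T/\partial$, and
so every effective $\bQ$-divisor $\Delta\sim_\bQ aL$ on $T/\partial$ is a
pullback. If $\Delta$ avoids one point of $\Sigma_s$, it is therefore disjoint
from $\Sigma$.

\begin{proposition}\label{p:main}
Let $T'=\overline T$ in case \textup{(b)} and $T'=T^+$ in case \textup{(c)},
and put $Y=T'/\partial$. Then the natural map $\nu\colon T'_s/\theta\to Y_s$ is
the normalization, and it is a non-trivial small universal homeomorphism.
\end{proposition}

\begin{proof}
If $\partial(sf)=0$ then $\partial f=0$. So $\cO_{Y_s}$ is a subsheaf of
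$\cO_{T'_s}$. It is killed by $\theta$ and contains the squares, so $\nu$ is a
finite universal homeomorphism of integral schemes. Away from the vertex in (b),
and from $(x=0)$ in (c), $T'$ is an open subset of $T$. There $\nu$ is an
isomorphism by (Q1), so $\nu$ is small. Its source is normal: in (b) it is a
contraction of the regular variety $T_s/\theta$, and in (c) it is a quotient of
a smooth variety.

Consider the following function $f_0$ on an affine open set $U\subset T'$:
\[
\text{(b)}\quad f_0=\ell t/w,\ \ U=(w\neq0);\qquad\qquad
\text{(c)}\quad f_0=t/t',\ \ U=(wt'\neq0).
\]
We have $\theta f_0=0$. If $\nu$ were an isomorphism, there would be
$f_1\in\cO(U)$ with $\partial(f_0+sf_1)=0$. Dividing by $s$ and then setting
$s=0$ gives
\[
\theta(f_1|_{s=0})=w\frac{\partial f_0}{\partial t}=
\begin{cases}\ell&\text{in case (b),}\\ w/t'&\text{in case (c).}\end{cases}
\]
This is an equation in $R[t,w^{\pm1}]$, respectively
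$R[t,(t')^{\pm1},w^{\pm1}]$. The left side lies in the ideal
$(x_0,x_1,\dots)^2$ and the right side does not, a contradiction.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{t:mfs}]
Let $W=T/\partial$ in case (a), where $T=Z_2\times\bP^1_S$. By
Lemma~\ref{l:family}, $W$ has regular fibers and $-K_W\sim_\bQ H+2E$ is ample.
For a function $f$ of $t/w$ we have $\partial f=s\ell f'$. So
$\bP^1_S/\partial$ is the projective line with coordinates $(t^2:w^2)$. The
projection $T\to\bP^1_S$ is a contraction, and hence so is
\[
p=(t^2:w^2)\colon W\to\bP^1_S.
\]
On the other hand $W_s=T_s/\theta=M_2\times\bP^1_k$, and $p_s$ is the second
projection followed by $(t:w)\mapsto(t^2:w^2)$. Both $p$ and this projection
have relative Picard rank one, so both are Mori fiber spaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cm}]
In case (b), let $\pi\colon X=T/\partial\to Y=\overline T/\partial$, and let
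$\pi_s^\nu$ be the contraction $X_s\to\overline T_s/\theta$. Then
$\pi_s=\nu\circ\pi_s^\nu$, with $\nu$ as in Proposition~\ref{p:main}. By
\eqref{e:ample} and Lemma~\ref{l:boundary}, there is $D\sim_\bQ3L+H$ such that
$(X,D)\to S$ is terminal. We get $K_X+D\sim_\bQ L$. This class is big and
semiample, and $\pi$ and $\pi_s^\nu$ are the canonical models.

The equation $w^2=0$ defines a Cartier divisor $\Theta$ on $X$, and
$m(K_X+D)\sim\frac m2\Theta$ for sufficiently divisible $m$. The function
$\ell t/w$ is a section of $\frac m2\Theta_s$. By the proof of
Proposition~\ref{p:main}, it does not lift to $X$. The sections that do lift
form a space of dimension $h^0(X_\eta,\frac m2\Theta_\eta)$, which gives the
strict inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dc}]
Keep $\pi\colon X\to Y$ and its factorization on the closed fiber. By
Lemma~\ref{l:boundary}, choose $G\sim_\bQ4L$ avoiding a point of $\Sigma_s$ and
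such that $(X,G)\to S$ is terminal. Then $G$ is disjoint from $\Sigma$, and
\[
K_X+G\sim_\bQ L+E=2L-H.
\]
This class is big on both fibers, and its negative is $\pi$-ample. So $\pi$ and
$\pi_s^\nu$ are negative divisorial contractions of relative Picard rank one.
Since $E$ is represented by an effective divisor supported on $\Sigma$, the class
$K_Y+\pi_*G\sim_\bQ L$ is ample on $Y$, and $\bB_-(K_X+G)\subset\Sigma$.

Near $\Sigma$, the pair $(X,G+X_s)$ equals the snc pair $(X,X_s)$. By
\eqref{e:snc}, it has no non-canonical center inside $\Sigma$. So HNCC holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:flip}]
Case (c) does not involve the $\alpha_i$, so $k$ may be any infinite field of
characteristic two. Consider the small contractions of relative Picard rank one
\[
Y_1=T/\partial\longrightarrow C=\overline T/\partial\longleftarrow
Y_2=T^+/\partial.
\]
Let $F\subset Y_1$ be the prime divisor which is the image of $(t'=0)$.

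We first resolve $Y_1$. Over $x_i\neq0$, the scheme $T$ is
$\bA^2\times\bP^2_S$, with homogeneous coordinates
\[
t+sw/x_i,\qquad t',\qquad w/x_i
\]
on the second factor. For $\delta=x_i^{-1}\partial$, the first two are even and
the third is odd. By \eqref{e:etale}, $Y_1$ is covered by charts \'etale over
the constant toric families of types $\frac12(1,1,1,1)$ and $\frac12(1,1,1,0)$.
These are the cone over $(\bP^3,\cO(2))$, and the product of $\bA^1$ with the
cone over $(\bP^2,\cO(2))$. Where it is present, $F$ comes from an odd
coordinate hyperplane in the first type, and from the even one in the second.
In particular $F$ pulls back to $(t'=0)$, so $F\sim_\bQ E$.

Let $g\colon Y'\to Y_1$ be the blow-up of the vertex loci, and let $F'$ be the
strict transform of $F$. Then $Y'$ and $F'$ are smooth over $S$. The vertex of
the cone over $(\bP^{r-1},\cO(2))$ gives discrepancy $r/2-1$, and an odd
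coordinate hyperplane has order $1/2$ along its exceptional divisor. Hence
\begin{equation}\label{e:discrep}
K_{Y'}+\tfrac12F'=g^*\bigl(K_{Y_1}+\tfrac12F\bigr)+\sum a_jE_j,\qquad
a_j\in\{\tfrac34,\tfrac12\},
\end{equation}
where the $E_j$ are the exceptional divisors. The same holds on both fibers.

Apply Lemma~\ref{l:boundary}(2) on $Y'$ to $4g^*L$ and a point over $\Sigma_s$.
The resulting divisor has the form $g^*B_0$, with $B_0\sim_\bQ4L$ disjoint from
$\Sigma$. Put $B_1=B_0+\frac12F$. The family $(Y',g^*B_0+\frac12F')$ is
terminal by Lemma~\ref{l:boundary}(1), and the coefficients of $g^*B_0$ are
smaller than $1/2$. By \eqref{e:discrep}, $(Y_1,B_1)\to S$ is terminal.

We have
\[
K_{Y_1}+B_1\sim_\bQ L+\tfrac12E=\tfrac12(3L-H).
\]
This class is big on both fibers and anti-ample over $C$. Its strict transform
$K_{Y_2}+B_2$ is ample by \eqref{e:ample}. So $Y_1\dashrightarrow Y_2$ is the
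flip. For the same reasons $T_s/\theta\dashrightarrow T_s^+/\theta$ is the flip
of $(Y_{1,s},B_{1,s})$ over $\overline T_s/\theta$.
Proposition~\ref{p:main} now gives the factorization of $\phi_s$.

It remains to check HNCC. Since $t,t'$ generate $\cO_T(E)$ away from $\Sigma$,
we have $\bB_-(K_{Y_1}+B_1)\subset\Sigma$. By \eqref{e:discrep}, a
non-canonical center of $(Y_1,B_1+Y_{1,s})$ inside $\Sigma$ is the image of a
non-canonical center of the snc pair $(Y',\frac12F'+Y'_s)$. By \eqref{e:snc},
these can only be $F'$, $Y'_s$ and $F'_s$. None of them maps into $\Sigma$,
whose fibers have dimension two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aip}]
We let the coefficients of the quadric vary. Let $A$ be
$\bF_2[a_0,\dots,a_3]$ with all non-zero linear forms inverted, and put
\[
Z=\Bigl(\sum a_ix_i^2=0\Bigr)\subset\bP^3_A,\qquad\ell=\sum a_ix_i.
\]
Projecting to $\bP^3_{\bF_2}$ exhibits $Z$ as an open subset of a vector bundle
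of rank three, so $Z$ is a smooth 6-fold over $\bF_2$. The $v_j$ have no common
zero on $Z$, by the choice of $A$.

Carry out construction (b) for this $Z$, over $A\otimes_{\bF_2}\bF_2[[s]]$ in
place of $k[[s]]$. Let $\cV\to\cY$ be the part of the birational contraction
$T/\partial\to\overline T/\partial$ where $w\neq0$. By (Q1) and (Q2), $\cV$ is
smooth over $\bF_2[[s]]$ of relative dimension seven. Now $K_Z=-2H$, so the
proof of Lemma~\ref{l:family}(3) gives
\[
K_\cV\sim_\bQ(-2H-E-L)+H=-2L,
\]
which is trivial where $w\neq0$.

The proof of Proposition~\ref{p:main} applies unchanged, the vertex locus having
codimension three. It shows that $\cY_s$ is not $S_2$, and that $\ell t/w$ is
not in the image of $H^0(\cV,\cO_\cV)\to H^0(\cV_s,\cO_{\cV_s})$. Whenever
$mK_\cV\sim0$, this is the restriction map in the statement.
\end{proof}

\begin{thebibliography}{Mad16}

\bibitem[BT22]{BT22} F.~Bernasconi and H.~Tanaka,
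\emph{On del Pezzo fibrations in positive characteristic},
J. Inst. Math. Jussieu \textbf{21} (2022); arXiv:1903.10116.

\bibitem[Bri20]{Bri20} I.~Brivio,
\emph{Invariance of plurigenera fails in positive and mixed characteristic},
arXiv:2011.10226.

\bibitem[Bri25]{Bri25} I.~Brivio,
\emph{Non-extendable MMPs}, arXiv:2506.23883.

\bibitem[Kol13]{Kol13} J.~Koll\'ar,
\emph{Singularities of the minimal model program},
Cambridge Tracts in Mathematics 200, Cambridge University Press, 2013.

\bibitem[Kol23]{Kol23} J.~Koll\'ar,
\emph{Families of stable 3-folds in positive characteristic},
\'Epijournal G\'eom. Alg\'ebrique \textbf{7} (2023), Art.~6.

\bibitem[Mad14]{Mad14} Z.~Maddock,
\emph{A bound on embedding dimensions of geometric generic fibers},
arXiv:1407.2529.

\bibitem[Mad16]{Mad16} Z.~Maddock,
\emph{Regular del Pezzo surfaces with irregularity},
J. Algebraic Geom. \textbf{25} (2016); arXiv:1304.5555.

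\bibitem[Pos25]{Pos25} Q.~Posva,
\emph{Pathological MMP singularities as $\alpha_p$-quotients},
arXiv:2501.01179.

\end{thebibliography}

\end{document}
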